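\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Prim}{\mathsf{P}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\hy}{\mathsf{hy}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\eve}{{\bar{0}}}
\newcommand{\odd}{{\bar{1}}}
\newcommand{\qedd}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

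\begin{document}
\title[Steinberg's tensor product theorem for supergroups]{A short proof of Steinberg's tensor product theorem for split quasireductive supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Steinberg's tensor product theorem for a split quasireductive supergroup, a result due to Shibata.
The proof determines the primitive vectors in the tensor product and in its dual, and needs no representation theory of Frobenius kernels.
It works over every field of odd characteristic and without any assumption on the odd roots.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Let $G$ be a connected and split reductive group over a field $\Bbbk$ of characteristic $p>0$.
Curtis \cite{Cur60} proved that the simple $G$-modules with $p$-restricted highest weights stay simple over the Lie algebra of $G$.
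Steinberg \cite{Ste63} showed how to build further simple modules from them by tensoring Frobenius twists.
In its modern form, his theorem reads $L(\lambda+p^r\mu)\cong L(\lambda)\otimes L(\mu)^{[r]}$, where $\lambda$ is $p^r$-restricted and $\mu$ is dominant.
The usual proof is that of Cline, Parshall and Scott \cite{CliParSco80}, see also \cite[Part~II, 3.15--3.17]{Jan03}.
One classifies the simple modules of the Frobenius kernel $G_r$, lifts them to $G$, and decomposes $L(\lambda+p^r\mu)$ over $G_r$.
\medskip

This method has been carried over to the supergroups $Q(n)$ by Brundan and Kleshchev \cite{BruKle03}, $GL(m|n)$ by Kujawa \cite{Kuj06} and $SpO(m|n)$ by Shu and Wang \cite{ShuWan08}.
Kannan \cite{Kan24} adapted it to general linear groups in the Verlinde category.
Shibata \cite[Theorem~5.25 and Corollary~5.26]{Shi24} treated \emph{split quasireductive} supergroups $\G$, whose even part is connected and split reductive.
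He works over a perfect field of characteristic $p>2$, under two assumptions:
the root system has a so-called special base, and $\Bbbk$ is algebraically closed if zero is a weight of the odd part of $\Lie(\G)$.
His proof has four parts (we use the numbering of the corrected version of \cite{Shi24}):
\begin{enumerate}
\item
the simple $\G_r$-supermodules are classified and realized as tops of coinduced supermodules, by comparing induction with coinduction through integrals (Propositions~5.9, 5.12 and 5.13);
\item
simple $\G$-supermodules are shown to be $\G_r$-semisimple, after a study of field extensions (Propositions~5.6 and 5.11, Lemma~5.22);
\item
a computation with divided powers shows that a restricted simple supermodule is generated over $\G_r$ by its highest weight space (Lemma~5.20);
\item
an evaluation map is proved to be bijective, by Schur's lemma and a count of dimensions.
\end{enumerate}

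In this paper, we replace these four parts by a single lemma on weights (Lemma~\ref{lem:key}).
It says that in a simple supermodule of $p^r$-restricted highest weight, a vector killed by the positive root vectors and by their divided powers of order less than $p^r$ lies in the highest weight space.
The primitive vectors of $L(\lambda)\otimes L_\ev(\mu)^{[r]}$ and of its dual can then be read off, and it follows that this supermodule is simple.
Here, $L_\ev(\mu)$ is the simple module of highest weight $\mu$ for the even part of $\G$.
We obtain
\[
L(\lambda+p^r\mu)\cong L(\lambda)\otimes L_\ev(\mu)^{[r]}
\]
for every $p^r$-restricted highest weight $\lambda$ and every dominant weight $\mu$ (Theorem~\ref{thm:main}).
The field need not be perfect, and neither of the two assumptions above is required.
The iterated formula (Corollary~\ref{cor:main}) follows by induction.
We use no result of \cite{Shi24}, nor the theorems of Curtis and Steinberg for the even part.
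The unimodularity criterion of \cite[Section~4]{Shi24} is a separate result and is not discussed here.

Several ideas in the proof are borrowed.
Proving a tensor product theorem through primitive vectors is the plan followed by Lusztig for quantum groups at a root of unity \cite[Section~7]{Lus89}.
For ordinary groups, Lemma~\ref{lem:key} is a well-known form of Curtis's theorem, and for $r=1$ the vectors it concerns are the weakly maximal vectors of \cite{Gru21}.
The reduction to simple roots by normality of a Frobenius kernel and the bound \eqref{eq:string} are classical, and both occur in \cite{Shi24}.
The definition of restricted weights, which allows the boundary value $\langle\lambda,\alpha^\vee\rangle=p^r$, is adapted from \cite{BruKle03,Shi24}.
We add two observations.
First, the boundary case needs no computation: a counterexample to the lemma would be killed by both root spaces $\g^{\alpha}$ and $\g^{-\alpha}$, and hence by their bracket.
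Second, restrictedness is preserved when one takes the dual and reverses the order.
Thus the lemma can be applied twice, even when the root system is not symmetric, as for the periplectic supergroup.

\subsection*{Organization of this paper}
Section~\ref{sec:Prelim} fixes the notation, states the standard facts that we quote, and reviews highest weights.
The proof occupies Section~\ref{sec:Ste}.
Restricted weights are defined in Section~\ref{sec:rest}, the lemma is proved in Section~\ref{sec:key}, and the theorem is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:Prelim}
Let $\Bbbk$ be any field of characteristic $p>2$.
We fix a positive integer $r$ and set $q:=p^r$.
Homomorphisms of supermodules preserve parity, and submodules are $\mathbb{Z}_2$-graded.
Nothing in this section is new.

\subsection{Split quasireductive supergroups}\label{sec:quasired}
Let $\G$ be the base change to $\Bbbk$ of a split quasireductive supergroup over $\mathbb{Z}$, in the sense of \cite[Definition~3.1]{Shi20}.
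Its even part $G:=\G_\ev$ is a connected reductive group with a split maximal torus $T$.
We write $\X(T)$ for the character group of $T$ and $V^\nu$ for the $\nu$-weight space of a $T$-module $V$.
The differential of $\nu\in\X(T)$ is again denoted by $\nu$. It depends only on $\nu$ modulo $p\X(T)$.

Set $\g:=\Lie(\G)$ and $\h:=\g^{0}$, so that $\h_\eve=\Lie(T)$.
Let $\Delta$ be the set of non-zero weights of $\g$.
Choose a homomorphism $\Upsilon:\mathbb{Z}\Delta\to\mathbb{R}$ which vanishes on no element of $\Delta$, and set
\[
\Delta^\pm:=\{\gamma\in\Delta\mid \pm\Upsilon(\gamma)>0\},
\qquad
\n^\pm:=\bigoplus_{\gamma\in\Delta^\pm}\g^\gamma .
\]
We write $\nu<\lambda$ if $\lambda-\nu$ is a non-empty sum of elements of $\Delta^+$. This defines a partial order on $\X(T)$.
The choice of $\Upsilon$ also determines a set $\Psi$ of simple roots of $G$, a positive Borel subgroup $B^+=TU^+$ of $G$ with unipotent radical $U^+$, and the set $\X(T)_+$ of dominant weights.
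\emph{All that follows holds for every choice of $\Upsilon$, and in particular for $-\Upsilon$.}

The super-hyperalgebra $\hy(\G)$ acts on each $\G$-supermodule.
It contains $\g$ and the divided powers $X_\alpha^{(n)}$ attached to the roots $\alpha$ of $G$.
We quote two facts about it.
\begin{enumerate}
\item[(S1)]
A super-subspace of a $\G$-supermodule is a submodule if it is stable under $T$ and $\hy(\G)$ \cite[Theorem~5.8]{MasShi17}.
\item[(S2)]
By the PBW theorem \cite[Theorem~3.11]{Shi20}, $\hy(\G)$ is spanned by elements $u^-u^0u^+$.
Here, $u^0$ is a product of elements of $\hy(T)$ and $\h_\odd$, and $u^\pm$ is a possibly empty product of root vectors in $\n^\pm_\odd$ and of divided powers $X_\alpha^{(n)}$, with $n\geq1$ and $\alpha\in\Delta^\pm$ a root of $G$.
\end{enumerate}

\subsection{The even part and Frobenius twists}\label{sec:even}
Let $U_r^+$ be the $r$-th Frobenius kernel of $U^+$, and let $M$ be a $G$-module.
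We quote the following from \cite{Jan03}.
\begin{enumerate}
\item[(E1)]
The set of weights of $M$ is stable under the Weyl group, and $X_\alpha^{(n)}M^\nu\subset M^{\nu+n\alpha}$ (Part~II, 1.19).
\item[(E2)]
The algebra $\hy(U^+)$ is generated by the $X_\alpha^{(n)}$ with $\alpha\in\Psi$ and $n\geq1$ (Part~II, 1.12).
Hence, $M^{U^+}$ is the common kernel of these elements.
\item[(E3)]
The subgroup $U_r^+$ is normal in $B^+$, and $X_\alpha^{(n)}\in\hy(U_r^+)$ for $\alpha\in\Psi$ and $n<q$ (Part~II, 3.1--3.3).
\item[(E4)]
The simple $G$-modules are the $L_\ev(\mu)$ with $\mu\in\X(T)_+$.
The highest weight space $L_\ev(\mu)^\mu$ is one-dimensional and equals $L_\ev(\mu)^{U^+}$ (Part~II, 2.4--2.7).
\end{enumerate}

The Frobenius morphism $F^r:\G\to G$ is obtained by base change from $\mathbb{F}_p$.
Over $\mathbb{F}_p$, its comorphism sends the class in $\OO(G)$ of an even element $a\in\OO(\G)$ to $a^q$.
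It has zero differential, and it restricts to the usual $r$-th Frobenius endomorphism of $G$.
For a $G$-module $E$, let $E^{[r]}$ be the purely even $\G$-supermodule obtained by pulling back $E$ along $F^r$.
Since $F^r$ maps $U^+$ onto itself with kernel $U_r^+$, we see that
\begin{equation}\label{eq:twist}
\g\text{ and }U_r^+\text{ act trivially on }E^{[r]},
\quad\text{and}\quad
(E^{[r]})^{U^+}=E^{U^+}.
\end{equation}
The subspace $E^\mu$ has weight $q\mu$ in $E^{[r]}$.

\subsection{Simple $\G$-supermodules}\label{sec:simple}
We recall the definition of $L(\lambda)$ from \cite[Section~4]{Shi20}.
There are closed super-subgroups $\T$ and $\B=\T\ltimes\U$ of $\G$ with $\T_\ev=T$, $\Lie(\T)=\h$ and $\Lie(\U)=\n^-$.
For each $\lambda\in\X(T)$, there is a simple $\T$-supermodule $\uu(\lambda)$ of weight $\lambda$, unique up to parity change.
It is a simple supermodule over the Clifford superalgebra of the form $\lambda([x,y])$ on $\h_\odd$.
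This form depends only on $\lambda$ modulo $p\X(T)$.
As in \cite{Shi24}, we use one and the same Clifford supermodule for all weights in a class, so that
\begin{equation}\label{eq:parity}
\uu(\lambda+p\nu)=\uu(\lambda)\quad\text{as $\h$-supermodules, for all }\nu\in\X(T).
\end{equation}
Set $H^0(\lambda):=\ind_\B^\G(\uu(\lambda))$ and $\X(T)^\flat:=\{\lambda\in\X(T)\mid H^0(\lambda)\neq0\}$.
For $\lambda\in\X(T)^\flat$, the supermodule $H^0(\lambda)$ has a unique simple submodule \cite[Theorem~4.12]{Shi20}, which is denoted by $L(\lambda)$.

For a finite-dimensional $\G$-supermodule $V$, we define the space of \emph{primitive vectors}
\[
\Prim(V):=\{v\in V^{U^+}\mid \n^+v=0\}.
\]
This is a $T$-stable super-subspace.
It contains $V^\nu$ for each maximal weight $\nu$ of $V$, so it is non-zero if $V\neq0$.
Simple supermodules are finite-dimensional, and we include the usual highest weight argument for them.

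\begin{prop}\label{prp:hw}
Let $L$ be a simple $\G$-supermodule.
\begin{enumerate}
\item\label{prp:hw(1)}
$L$ has a greatest weight $\lambda$, called its highest weight.
We have $\Prim(L)=L^\lambda$, and this is a simple $\h$-supermodule.
\item\label{prp:hw(2)}
Let $\nu\in\X(T)$. Then $L^\lambda\cong\uu(\nu)$ as $\T$-supermodules if and only if $\nu\in\X(T)^\flat$ and $L\cong L(\nu)$.
In particular, $L(\nu)$ has highest weight $\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
Take any non-zero homogeneous weight vector $v\in\Prim(L)$, and let $\lambda$ be its weight.
By (S1) and (S2), $L=\hy(\G)v$ is spanned by the vectors $u^-u^0v$.
Hence, $\lambda$ is the greatest weight of $L$, and $v$ generates $L^\lambda$ over $\h$.
Since $v$ was arbitrary, this proves \eqref{prp:hw(1)}.

The sum of the other weight spaces is spanned by the $u^-u^0v$ with $u^-$ a non-empty product.
Thus, $L^\lambda$ is the largest quotient of $L$ on which $\U$ acts trivially.
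Frobenius reciprocity gives
\[
\Hom_\G(L,H^0(\nu))\cong\Hom_\B(L,\uu(\nu))\cong\Hom_\T(L^\lambda,\uu(\nu)),
\]
and \eqref{prp:hw(2)} follows.
\end{proof}

Let $L$ and $\lambda$ be as above, and let $\alpha\in\Psi$.
The reflection in $\alpha$ sends $\lambda-n\alpha$ to $\lambda+(n-\langle\lambda,\alpha^\vee\rangle)\alpha$.
Therefore, (E1) gives
\begin{equation}\label{eq:string}
L^{\lambda-n\alpha}=0\quad\text{for all }n>\langle\lambda,\alpha^\vee\rangle.
\end{equation}
Since $L^\lambda\neq0$, this shows in particular that $\X(T)^\flat\subset\X(T)_+$.

\section{Steinberg's Tensor Product Theorem}\label{sec:Ste}

\subsection{Restricted weights}\label{sec:rest}
In the following definition, $\g^{\pm\alpha}$ are the full weight superspaces, which may have non-zero odd parts.

\begin{deff}\label{def:rest}
A weight $\lambda\in\X(T)_+$ is \emph{$p^r$-restricted for $\G$} if each $\alpha\in\Psi$ satisfies one of the following conditions:
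\begin{enumerate}
\item
$\langle\lambda,\alpha^\vee\rangle<p^r$;
\item\label{def:rest(2)}
$\langle\lambda,\alpha^\vee\rangle=p^r$, and $\lambda([K,K])\neq0$ for some odd element $K\in[\g^\alpha,\g^{-\alpha}]$.
\end{enumerate}
\end{deff}

\begin{rem}\label{rem:compare}
When a special base $(\Psi,\Psi_\odd)$ exists, \cite[Definition~5.18]{Shi24} defines a set $\X_r(T)^\flat\subset\X(T)^\flat$ as follows.
One requires $\langle\lambda,\alpha^\vee\rangle<p^r$ for all $\alpha\in\Psi$, except that equality is allowed if $\alpha\in\Psi_\odd$ and $\lambda([K_\alpha,K_\alpha])\neq0$.
Here, $K_\alpha=[X_\alpha,Y_{-\alpha}]$ with $X_\alpha\in\g_\eve^\alpha$ and $Y_{-\alpha}\in\g_\odd^{-\alpha}$.
Taking $K=K_\alpha$, we see that every element of $\X_r(T)^\flat$ is $p^r$-restricted in our sense.
\qedd
\end{rem}

\begin{ex}\label{ex:spo}
The supergroup $SpO(2|1)$ has even roots $\pm2\delta$ and odd roots $\pm\delta$, where we may take $\delta$ positive.
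A special base would have $\Psi=\{2\delta\}$ and $\Psi_\odd=\{\delta\}$.
This is forbidden by \cite[Definition~5.14(2)]{Shi24}, because $\delta-2\delta$ is a root.
Definition~\ref{def:rest} still applies, and gives the weights $n\delta$ with $0\leq n<p^r$.
\qedd
\end{ex}

\subsection{Weakly primitive vectors}\label{sec:key}
For a finite-dimensional $\G$-supermodule $V$, we set
\[
\Prim_r(V):=\{v\in V^{U_r^+}\mid \n^+v=0\}.
\]
Since $B^+$ normalizes both $U_r^+$ and $\n^+$, this is a $B^+$-submodule of $V$.
By definition, $\Prim(V)=\Prim_r(V)^{U^+}$.

\begin{lemm}\label{lem:key}
Let $L$ be a simple $\G$-supermodule whose highest weight $\lambda$ is $p^r$-restricted.
Then $\Prim_r(L)=L^\lambda$.
\end{lemm}
\begin{proof}
We know that $L^\lambda=\Prim(L)\subset\Prim_r(L)$.
Suppose that $\Prim_r(L)$ has weights other than $\lambda$.
Let $\nu$ be maximal among them, and take $0\neq w\in\Prim_r(L)^\nu$.

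Since $w\notin\Prim(L)$, it is not fixed by $U^+$.
By (E2), $X_\alpha^{(n)}w\neq0$ for some $\alpha\in\Psi$ and $n\geq1$, and (E3) forces $n\geq q$.
The vector $X_\alpha^{(n)}w$ lies in $\Prim_r(L)$ and has weight $\nu+n\alpha>\nu$.
By the choice of $\nu$, we get $\nu=\lambda-n\alpha$.
Then \eqref{eq:string} gives
\[
q\leq n\leq\langle\lambda,\alpha^\vee\rangle.
\]
Thus, we are in case~\eqref{def:rest(2)} of Definition~\ref{def:rest}, and $n=\langle\lambda,\alpha^\vee\rangle=q$.
Let $K$ be as in that definition.

We have $\g^\alpha w=0$ because $\g^\alpha\subset\n^+$.
Also, $\g^{-\alpha}w\subset L^{\lambda-(q+1)\alpha}=0$ by \eqref{eq:string}.
Hence, $Kw=0$.
Since $\nu=\lambda-q\alpha$ has the same differential as $\lambda$, we get
\[
0=2K^2w=[K,K]w=\lambda([K,K])\,w\neq0,
\]
a contradiction.
\end{proof}

\subsection{The tensor product theorem}\label{sec:main}
By Remark~\ref{rem:compare} and the inclusion $\X(T)^\flat\subset\X(T)_+$, the next two results contain \cite[Theorem~5.25]{Shi24} and \cite[Corollary~5.26]{Shi24}, respectively.

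\begin{thm}\label{thm:main}
Let $\lambda\in\X(T)^\flat$ be $p^r$-restricted for $\G$, and let $\mu\in\X(T)_+$.
Then $\lambda+p^r\mu\in\X(T)^\flat$, and
\[
L(\lambda+p^r\mu)\cong L(\lambda)\otimes L_\ev(\mu)^{[r]}
\]
as $\G$-supermodules.
\end{thm}
\begin{proof}
Set $L:=L(\lambda)$, $E:=L_\ev(\mu)$ and $V:=L\otimes E^{[r]}$.
By \eqref{eq:twist} and Lemma~\ref{lem:key},
\[
\Prim_r(V)=\Prim_r(L)\otimes E^{[r]}=L^\lambda\otimes E^{[r]}.
\]
The group $U^+$ acts trivially on $L^\lambda$.
Taking $U^+$-fixed points and using \eqref{eq:twist} and (E4), we get
\[
\Prim(V)=L^\lambda\otimes E^\mu.
\]
As an $\h$-supermodule, this is isomorphic to $L^\lambda$, and so it is simple.
If $N$ is a non-zero submodule of $V$, then $N\cap\Prim(V)=\Prim(N)$ is non-zero and $\h$-stable.
Therefore,
\begin{equation}\label{eq:socle}
\text{every non-zero submodule of $V$ contains }L^\lambda\otimes E^\mu.
\end{equation}

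Now replace $\Upsilon$ by $-\Upsilon$, and hence $\Psi$ by $-\Psi$.
The duals $L^*$ and $E^*$ are simple, and their highest weights for the new order are $-\lambda$ and $-\mu$.
The conditions in Definition~\ref{def:rest} do not change when $(\lambda,\alpha)$ is replaced by $(-\lambda,-\alpha)$.
So the same argument applies to $V^*=L^*\otimes(E^*)^{[r]}$, and shows that
\begin{equation}\label{eq:dual}
\text{every non-zero submodule of $V^*$ contains }(L^*)^{-\lambda}\otimes(E^*)^{-\mu}.
\end{equation}
The two subspaces displayed in \eqref{eq:socle} and \eqref{eq:dual} are non-zero and dual to each other.
Hence, a submodule of $V$ and its annihilator in $V^*$ cannot both be non-zero.
This means that $V$ is simple.

The highest weight space $\Prim(V)$ has weight $\lambda+q\mu$, and it is isomorphic to $\uu(\lambda)$ as an $\h$-supermodule.
A $\T$-supermodule is determined by the actions of $T$ and $\h$, so $\Prim(V)\cong\uu(\lambda+q\mu)$ by \eqref{eq:parity}.
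Proposition~\ref{prp:hw}\eqref{prp:hw(2)} now gives both assertions.
\end{proof}

\begin{cor}\label{cor:main}
Let $\lambda=\lambda_0+p\lambda_1+\cdots+p^m\lambda_m$, where $\lambda_0\in\X(T)^\flat$ is $p$-restricted for $\G$ and $\lambda_1,\dots,\lambda_m\in\X(T)$ satisfy $0\leq\langle\lambda_i,\alpha^\vee\rangle<p$ for all $\alpha\in\Psi$.
Then $\lambda\in\X(T)^\flat$, and
\[
L(\lambda)\cong L(\lambda_0)\otimes L_\ev(\lambda_1)^{[1]}\otimes\cdots\otimes L_\ev(\lambda_m)^{[m]}
\]
as $\G$-supermodules.
\end{cor}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
Let $m\geq1$, and assume the claim for $\lambda':=\lambda-p^m\lambda_m$.
For $\alpha\in\Psi$, we have
\[
\langle\lambda',\alpha^\vee\rangle\leq p+(p-1)\sum_{i=1}^{m-1}p^i=p^m,
\]
and equality forces $\langle\lambda_0,\alpha^\vee\rangle=p$.
Since $\lambda'$ and $\lambda_0$ have the same differential, $\lambda'$ is $p^m$-restricted for $\G$.
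Theorem~\ref{thm:main} with $r=m$ gives $\lambda\in\X(T)^\flat$ and $L(\lambda)\cong L(\lambda')\otimes L_\ev(\lambda_m)^{[m]}$.
\end{proof}

\end{document}
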